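\documentclass[a4paper,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Below One Ebit: Perfect Discrimination of Nonlocal Product States with Partially Entangled Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many locally indistinguishable sets of orthogonal product states become distinguishable when the parties share a Bell pair. Cohen asked in 2008 whether the Tiles unextendible product basis can be distinguished with less. We show that it can: a two-qubit state carrying $0.811$ ebit distinguishes Tiles, and the whole domino basis, with zero error in finitely many rounds. For a known $d\otimes d$ generalization of the domino basis we prove that the least sufficient entanglement is $\Theta(\log d/d)$ ebits. Hence every entangled bipartite pure state perfectly distinguishes some nonlocal product basis. For Halder's tripartite set, a pure state shared by two of the parties suffices if its largest squared Schmidt coefficient is at most $2/3$, and fails if it exceeds $3/4$, whatever its dimension. We also show that an open set of GHZ-class states suffices, and that some partially entangled GHZ states succeed where two-qubit states with the same Schmidt coefficients must fail.
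\end{abstract}
\maketitle

\section{INTRODUCTION}

Orthogonal states of a composite system cannot always be told apart by local operations and classical communication (LOCC), even when none of them is entangled. The first example was the domino basis of $3\otimes3$ \cite{Bennett1999}. Unextendible product bases (UPBs), such as the five states known as Tiles, behave in the same way \cite{UPB1,UPB2}. Families in every local dimension were found later, for two parties \cite{YuOh,Zhang2016} and for more \cite{Halder2018}.

Shared entanglement removes the obstruction, so one can ask how much of it a given set needs. Cohen \cite{Cohen2008} distinguished Tiles with one Bell pair. He observed that his protocol destroys orthogonality when the pair is only partially entangled, and asked whether any protocol can succeed with less than one ebit. His method has since been applied to many product sets, with maximally entangled resources \cite{ZhangSR,LiJing,Halder2018,Feng2026,Hou2026}. Partially entangled pairs have been used at the price of a nonzero error \cite{Li2019,Bhunia2025}. For bases of \emph{entangled} states more is known. A basis of $d\otimes d$ containing a state of full Schmidt rank needs maximal entanglement if the resource has local dimension $d$ \cite{AMO,Som2026}. On the other hand, the two-qutrit resources of Stahlke and Griffiths \cite{SG} distinguish certain entangled two-qubit bases with less than one ebit \cite{Som2026}. These results do not decide the question for product states.

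The closest earlier work is that of Bhunia \emph{et al.} \cite{Bhunia2025}, who study Halder's twelve states in $3\otimes3\otimes3$. Their protocol has a positive error for every partially entangled pair and every unbalanced GHZ state. They report zero error for two particular nonmaximal GHZ-class states, and they list the bipartite case and Cohen's question as open.

Here we answer both questions affirmatively, and we prove lower bounds that hold for all protocols. Table~\ref{tab} collects the results. The main idea is that maximal entanglement is needed only on one subspace of one party's input. That party can concentrate the resource on this subspace, at the expense of the others, without learning anything about the input.

Section~\ref{prelim} fixes the setting and the sets of states. Section~\ref{tools} develops the basic operations, and Sec.~\ref{upper} uses them for discrimination. Section~\ref{lower} proves the lower bounds and separates tripartite from bipartite resources. Section~\ref{disc} states what remains open.

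\begin{table}[b]
\caption{Conditions for perfect discrimination. Here $\lambda$ is the largest squared Schmidt coefficient of the pure resource. The sets are defined in Sec.~\ref{prelim}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Set & Resource & Sufficient & Necessary\\ \hline
Tiles & bipartite & $\lambda\le\frac34$ & \\[2pt]
$\mathcal D_d$ & bipartite & $\lambda\le1-\frac1{2(d-1)}$ & $\lambda\le1-\frac1{128d}$\\[2pt]
$\mathcal H_d$ & bipartite & $\lambda\le\frac23$ & $\lambda\le\frac34$\\[2pt]
$\mathcal H_d$ & two qubits & $\lambda\le\frac23$ & $\lambda\le\frac{5+\sqrt5}{10}$\\[2pt]
$\mathcal H_d$ & GHZ type & $\lambda\le\frac34$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Preliminaries}
\label{prelim}

Alice, Bob and, where present, Charlie hold the parts $A,B,C$ of the unknown state and the parts $a,b,c$ of one copy of a finite-dimensional pure resource $\ket\chi$. Protocols have finitely many rounds and outcomes, except in Corollary~\ref{W}. Discrimination is \emph{perfect} if the protocol always names the correct state.

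For a bipartite resource, $\lambda$ is the largest eigenvalue of the reduced state. We write $h$ for the binary entropy, $Z=\proj0-\proj1$, $\ket{x\pm y}=(\ket x\pm\ket y)/\sqrt2$, $\ket\pm=\ket{0\pm1}$, and
\begin{align*}
\ket{\chi_g}&=\sqrt{1-g}\,\ket{00}+\sqrt g\,\ket{11},\\
\ket{G_g}&=\sqrt{1-g}\,\ket{000}+\sqrt g\,\ket{111}.
\end{align*}

\textbf{Definition 1}: The \emph{cost} $\mathcal E(\mathcal S)$ of a set $\mathcal S$ is the infimum of the entropy of entanglement over all pure states, shared by two of the parties, with which $\mathcal S$ can be perfectly distinguished.

The whole resource is counted, rather than the average amount consumed. We use two standard facts.

(F1) Let $0<g\le1/2$. A bipartite pure state with $\lambda\le1-g$ can be converted into $\ket{\chi_g}$ by LOCC with certainty, and its entropy of entanglement is at least $h(g)$ \cite{Nielsen}.

(F2) Any two orthogonal multipartite pure states can be perfectly distinguished by LOCC \cite{Walgate}.

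\textbf{Definition 2}: A \emph{cell} is a computational basis vector of the input space. A \emph{tile} is either a single cell $u$, carrying the state $\ket u$, or a pair of cells $\{u,u'\}$, carrying the two states $\ket{u\pm u'}$.

Halder's set $\mathcal H_d$ \cite{Halder2018}, for $d\ge2$, consists of the following states, listed with their tiles, for $i=1,\dots,d-1$:
\begin{equation}
\begin{aligned}
&\ket0\ket i\ket{0\pm i},&&R_i=\{(0,i,0),(0,i,i)\},\\
&\ket i\ket{0\pm i}\ket0,&&S_i=\{(i,0,0),(i,i,0)\},\\
&\ket{0\pm i}\ket0\ket i,&&T_i=\{(0,0,i),(i,0,i)\}.
\end{aligned}
\end{equation}
It is invariant under cyclic shifts of the parties, so all three pairs of parties are equivalent. The set studied in Ref.~\cite{Bhunia2025} is $\mathcal H_3$.

For $d\ge3$ put $k=d-1$, and let $i^+$ and $i^-$ be the cyclic successor and predecessor of $i$ in $\{1,\dots,k\}$. The product basis $\mathcal D_d$ of $d\otimes d$, due to Zhang \emph{et al.} \cite{Zhang2016}, consists of
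\begin{equation}
\label{D}
\begin{aligned}
&\ket i\ket{0\pm i},&&H_i=\{(i,0),(i,i)\},\\
&\ket{0\pm i}\ket{i^+},&&V_i=\{(0,i^+),(i,i^+)\},
\end{aligned}
\end{equation}
for $i=1,\dots,k$, together with all remaining cells as single tiles. The $2k$ states with a minus sign and the state $\frac1d\sum_{x,y}\ket x\ket y$ form the set $\mathcal Y_d$ of Yu and Oh \cite{YuOh}. After the labels $0$ and $1$ are exchanged on both sides, $\mathcal D_3$ is the domino basis and $\mathcal Y_3$ is Tiles.

\section{Partially Entangled Resources: Redistribution and Tests}
\label{tools}

Our first operation is the usual local filter on a pure state \cite{Nielsen,JP}, controlled by Alice's input and arranged so that its outcome is independent of that input. Throughout, $\{P_x\}$ is a complete family of orthogonal projectors on $A$, and $\ket\phi$ is an arbitrary input.

\begin{lemma}
\label{redis}
Let $0<g<1$, let $(p_j)$ be a probability vector, and let $g_{jx}\in[0,1]$ satisfy $\sum_jp_jg_{jx}=g$ for every $x$. Then Alice has a measurement $\{M_j\}$ with
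\[
M_j\ket\phi\ket{\chi_g}=\sqrt{p_j}\sum_xP_x\ket\phi\ket{\chi_{g_{jx}}}.
\]
The same holds with $G$ in place of $\chi$.
\end{lemma}
{\it Proof.} Take $M_j=\sqrt{p_j}\sum_xP_x\otimes D_{jx}$, where
\[
D_{jx}=\sqrt{\frac{1-g_{jx}}{1-g}}\,\proj0_a+\sqrt{\frac{g_{jx}}{g}}\,\proj1_a .
\]
The hypothesis gives $\sum_jp_jD_{jx}^2=I$ for every $x$, so $\sum_jM_j^\dagger M_j=I$. The action on the resource is immediate. $\blacksquare$

The second operation uses the familiar transfer of a phase through a shared pair \cite{Eisert}. Its point is that only one of the numbers $g_x$ has to equal $1/2$.

\begin{lemma}
\label{test}
Suppose the state is $\sum_xP_x\ket\phi\ket{\chi_{g_x}}$, with $g_{x_0}=1/2$. Let $Q_1=Q$ be a projector on $B$, let $Q_0=I-Q$, and put
\[
\ket{\eta_{xq}}=\sqrt{1-g_x}\,\ket0_a+(-1)^q\sqrt{g_x}\,\ket1_a .
\]
Then LOCC can perform a test of $P_{x_0}\otimes Q$ whose two outcomes leave the unnormalized states
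\begin{align*}
\text{yes:}&\quad(P_{x_0}\otimes Q)\ket\phi\ket-_a,\\
\text{no:}&\quad\sum_{(x,q)\ne(x_0,1)}(P_x\otimes Q_q)\ket\phi\ket{\eta_{xq}} .
\end{align*}
The same holds with $G$ in place of $\chi$, and in that case $Q$ may act on either $B$ or $C$.
\end{lemma}
{\it Proof.} Bob applies $Q_0\otimes I_b+Q_1\otimes Z_b$ and measures $b$ in the basis $\ket\pm$. Each outcome has probability $1/2$ for every input. If it is $-$, Alice applies $Z_a$. In both cases the state becomes $\sum_{x,q}(P_x\otimes Q_q)\ket\phi\ket{\eta_{xq}}$. Since $\ket{\eta_{x_00}}=\ket+$ and $\ket{\eta_{x_01}}=\ket-$, Alice completes the test by measuring the projector $P_{x_0}\otimes\proj-_a$.

For $G$, the party that is not involved first measures its qubit in the basis $\ket\pm$, and Alice corrects the sign. This replaces each $\ket{G_{g_x}}$ by $\ket{\chi_{g_x}}$. $\blacksquare$

The vectors $\ket{\eta_{xq}}$ may remain entangled with the input. This does no harm for sets made of tiles.

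\begin{lemma}
\label{finish}
Suppose a branch of a protocol has identified the tile $\{u,u'\}$. Suppose it maps its cells to $\kappa\ket u\ket{\eta}$ and $\kappa\ket{u'}\ket{\eta'}$, where $\eta,\eta'$ are unit vectors of the ancillas. Then LOCC identifies the state.
\end{lemma}
{\it Proof.} The vectors $\ket u\ket\eta\pm\ket{u'}\ket{\eta'}$ are orthogonal, so (F2) applies. $\blacksquare$

Below we combine Lemmas~\ref{redis} and \ref{test} with local measurements, and all projectors on the input are diagonal in the computational basis. The hypothesis of Lemma~\ref{finish} then holds as long as no test or measurement separates the two cells of a tile that is still possible. It therefore suffices to identify the tile in this way.

\section{Perfect Discrimination with Less than One Ebit}
\label{upper}

We begin with a measurement that underlies many one-ebit protocols, including Cohen's.

\begin{theorem}
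\label{and}
Let $P$ and $Q$ be projectors on $A$ and $B$. Any pure resource with $\lambda\le2/3$ allows LOCC to implement exactly the projective measurement
\[
\{P\otimes Q,\ I-P\otimes Q\},
\]
including its post-measurement states.
\end{theorem}
{\it Proof.} By (F1) we may take the resource to be $\ket{\chi_{1/3}}$. Write $P^\perp=I-P$ and $Q^\perp=I-Q$.

Step 1. Alice applies Lemma~\ref{redis} to $\{P,P^\perp\}$ with the values
\[
\begin{array}{c|c|cc}
j&p_j&\ g_{j,P}\ &\ g_{j,P^\perp}\\ \hline
1&2/3&1/2&0\\
2&1/3&0&1
\end{array}
\]
Each of the last two columns has mean $1/3$, as required.

Step 2. If $j=1$, the parties test $P\otimes Q$ by Lemma~\ref{test}. The answer yes leaves $(P\otimes Q)\ket\phi\ket-$. The answer no leaves
\[
(P\otimes Q^\perp)\ket\phi\ket++P^\perp\ket\phi\ket0 .
\]
A Hadamard gate on $a$, controlled by $P$, turns this into $(I-P\otimes Q)\ket\phi\ket0$.

Step 3. If $j=2$, the state is $P\ket\phi\ket{00}+P^\perp\ket\phi\ket{11}$. Bob measures $Q\otimes\proj0_b$. The answer yes leaves $(P\otimes Q)\ket\phi\ket{00}$. The answer no leaves
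\[
(P\otimes Q^\perp)\ket\phi\ket{00}+P^\perp\ket\phi\ket{11}.
\]
Bob then measures $b$ in the basis $\ket\pm$. Alice corrects the sign and flips $a$ controlled by $P^\perp$. The result is again $(I-P\otimes Q)\ket\phi\ket0$. $\blacksquare$

Thus a Bell pair that is spent on one such measurement can always be replaced by a pair with $h(1/3)\approx0.918$ ebit.

\begin{corollary}
\label{five}
Any five orthogonal bipartite product states, and in particular the states of any UPB in $3\otimes3$, can be perfectly distinguished when $\lambda\le2/3$.
\end{corollary}
{\it Proof.} Let $P\otimes Q$ project onto one of the states. The answer no leaves the other four unchanged, and any four orthogonal bipartite product states are distinguishable by LOCC \cite{UPB2}. $\blacksquare$

\begin{theorem}
\label{halder}
For every $d\ge2$, the set $\mathcal H_d$ can be perfectly distinguished with

(i) any pure state with $\lambda\le2/3$ shared by two parties;

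(ii) the state $\ket{G_g}$, for any $1/4\le g\le1/2$.
\end{theorem}
{\it Proof.} Denote the cells by $(x,y,z)$.

(i) Use Theorem~\ref{and} to test the condition ``$x=0$ and $y\ne0$''. It holds on every $R_i$ and fails on every $S_i$ and $T_i$. If the answer is yes, Bob measures $y$ and finds the tile. If it is no, Charlie measures $z$. An outcome $z=i\ne0$ identifies $T_i$. After the outcome $z=0$, Alice measures $x$ and identifies $S_x$. No surviving tile is split, so Lemma~\ref{finish} applies.

(ii) Alice applies Lemma~\ref{redis} with two equally likely outcomes. For $j=1$ she assigns the value $1/2$ to the subspace $x=0$, and the value $2g-1/2\in[0,1/2]$ to the subspace $x\ne0$. For $j=2$ she interchanges these values. Both means equal $g$.

If $j=1$, Lemma~\ref{test} lets Alice and Bob test ``$x=0$ and $y\ne0$'', and the parties continue as in (i).

If $j=2$, it lets Alice and Charlie test ``$x\ne0$ and $z=0$''. This holds on every $S_i$ and fails on every $R_i$ and $T_i$. If the answer is yes, Alice measures $x$. If it is no, Bob measures $y$. An outcome $y=i\ne0$ identifies $R_i$, and after $y=0$ Charlie measures $z$ and identifies $T_z$. Lemma~\ref{finish} applies again. $\blacksquare$

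For a partially entangled pair, Theorem~1 of Ref.~\cite{Bhunia2025} gives the error probability $(2\lambda-1)\xi$, where $\xi$ is the error of an unassisted protocol. Part (i) lowers this to zero for $\lambda\le2/3$. For $\lambda>2/3$, Lemma~\ref{redis} produces $\ket{\chi_{1/3}}$ with probability $3(1-\lambda)$ without touching the input. The error is then $(3\lambda-2)\xi$, which is smaller for every $\lambda<1$.

Part (i) also covers a large part of the GHZ class. Put $\ket{v_i}=\cos\theta_i\ket0+\sin\theta_i\ket1$ with $0<\theta_i\le\pi/2$, and let $0<r\le1$. The states used in Ref.~\cite{Bhunia2025} have the form
\begin{equation}
\label{ghzclass}
N^{-1/2}\big(r^2\ket{000}+\ket{v_1}\ket{v_2}\ket{v_3}\big),
\end{equation}
with $N=1+r^4+2r^2\cos\theta_1\cos\theta_2\cos\theta_3$.

\begin{corollary}
\label{class}
A three-qubit pure state perfectly distinguishes $\mathcal H_d$ if some pair of its qubits has concurrence of assistance at least $2\sqrt2/3$. For the state (\ref{ghzclass}) it suffices that
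\begin{equation}
\label{crit}
3r^2\sin\theta_1\sin\theta_2\ge\sqrt2\,N .
\end{equation}
\end{corollary}
{\it Proof.} The concurrence of assistance $C_{\rm a}$ is the largest average concurrence that a measurement on the third qubit can leave on the pair. By Theorem~2 of Ref.~\cite{GMS}, the state can be converted with certainty into any pure state of the pair whose concurrence is at most $C_{\rm a}$. The concurrence of $\ket{\chi_{1/3}}$ is $2\sqrt2/3$, which proves the first claim.

For (\ref{ghzclass}), let Charlie measure in the orthonormal basis $\ket{e_\pm}\propto\ket0\pm\ket{v_3}$, for which $|\langle e_\pm|0\rangle|=|\langle e_\pm|v_3\rangle|$. For each outcome, probability times concurrence is twice the modulus of the determinant of the unnormalized coefficient matrix. This equals $2r^2\sin\theta_1\sin\theta_2|\langle e_\pm|0\rangle|^2/N$. Summing gives $C_{\rm a}\ge2r^2\sin\theta_1\sin\theta_2/N$. $\blacksquare$

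Since $C_{\rm a}$ is continuous and equals $1$ for the GHZ state, a whole neighborhood of that state suffices. This includes generic states in which all three pairs are entangled.

For $\theta_1=\theta_2=\pi/2$, condition (\ref{crit}) reads $r^4\ge1/2$. The endpoint with $\theta_3=\pi/4$ is the first zero-error example reported in Ref.~\cite{Bhunia2025}. The post-measurement states displayed there for $\psi_9$ and $\psi_{10}$ have the form $\ket u\pm\ket{u'}\pm\ket{u''}$, with orthonormal $u,u',u''$, and are not orthogonal. That argument therefore does not establish the example, but Corollary~\ref{class} does. Their second example uses the same method and is not decided by our results.

The W state can be used as well, through a variant of the random distillation of Fortescue and Lo \cite{FL}.

\begin{corollary}
\label{W}
One copy of $(\ket{100}+\ket{010}+\ket{001})/\sqrt3$ distinguishes $\mathcal H_d$ by a protocol that never errs and halts with probability one.
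\end{corollary}
{\it Proof.} Alice, Bob and Charlie take turns measuring their qubits with the operators $N_0={\rm diag}(1/\sqrt2,1)$ and $N_1={\rm diag}(1/\sqrt2,0)$, until $N_1$ occurs. While the outcome is $N_0$, the squared amplitudes pass through the ratios $1{:}1{:}1$, $2{:}1{:}1$, $2{:}2{:}1$ and back to $1{:}1{:}1$. A full cycle has probability $1/4$. The outcome $N_1$ leaves the other two parties a pure pair with squared Schmidt coefficients in the ratio $1{:}1$ or $2{:}1$. Theorem~\ref{halder}(i) then applies. $\blacksquare$

In Theorem~\ref{halder}(ii) Alice could choose between two useful tests. With more choices, much less entanglement is needed.

\begin{theorem}
\label{domino}
For $d\ge3$, the sets $\mathcal D_d$ and $\mathcal Y_d$ can be perfectly distinguished with any pure resource satisfying
\[
\lambda\le1-\frac1{2(d-1)} .
\]
\end{theorem}
{\it Proof.} By (F1) take the resource $\ket{\chi_g}$ with $g=1/(2k)$. Denote the cells by $(x,y)$, and call $x$ the row and $y$ the column.

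Step 1. Alice applies Lemma~\ref{redis} with $P_x=\proj x$, with $p_j=1/k$ for $j=1,\dots,k$, and with
\[
g_{jx}=\begin{cases}1/2,&x=j,\\ g,&x=0,\\ 0,&\text{otherwise.}\end{cases}
\]
For every $x$ the mean over $j$ is $g$.

Step 2. After outcome $j$, the parties use Lemma~\ref{test} to test ``$x=j$ and $y\in\{0,j\}$''. This region is exactly the tile $H_j$, so $H_j$ is either identified or excluded.

Step 3. For $i\ge1$, the only two-cell tile with exactly one cell in column $i$ is $H_i$. The only one with exactly one cell in row $i$ is $V_i$. The following two moves therefore split no surviving tile.

If $H_i$ has been excluded, Bob measures whether $y=i$. If so, all surviving tiles lie in that column, and Alice identifies the tile by projecting onto their sets of rows. If not, $V_{i^-}$ is excluded.

If $V_i$ has been excluded, Alice measures whether $x=i$. If so, all surviving tiles lie in that row, and Bob identifies the tile. If not, $H_i$ is excluded.

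Starting from $H_j$, these moves either identify the tile or exclude $V_{j^-},H_{j^-},\dots$ around the whole cycle. In the latter case only single cells remain, and both parties measure in the computational basis. Lemma~\ref{finish} completes the discrimination of $\mathcal D_d$.

Finally, $\sum_{x,y}\ket x\ket y$ is orthogonal to the states with a minus sign, so it is a linear combination of the other members of $\mathcal D_d$. On this input the protocol never reports a state with a minus sign. Hence it also distinguishes $\mathcal Y_d$. $\blacksquare$

Setting $d=3$ answers Cohen's question.

\begin{corollary}
\label{tiles}
Tiles and the domino basis can be perfectly distinguished with $\frac{\sqrt3}2\ket{00}+\frac12\ket{11}$, which carries $h(1/4)\approx0.811$ ebit.
\end{corollary}

\section{The Limits of Dilution and the Advantage of Tripartite Resources}
\label{lower}

We now consider arbitrary protocols with a bipartite resource $\ket\chi_{ab}$. A protocol is a finite tree. Each node $t$ carries a positive product operator $E_t=E_t^{Aa}\otimes E_t^{Bb}$, with a further factor $E_t^C$ if Charlie is present, whose expectation is the probability of reaching $t$. The root carries the identity. The operators of the children of a node sum to that of the node, and differ from it only in the factor of the party who measures. A \emph{cut} is a set of nodes that meets every path from the root to a leaf exactly once. The operators on a cut sum to the identity.

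Let $\ket{00}_{ab}$ be the leading Schmidt term of $\ket\chi$, so that $\langle00|\chi\rangle=\sqrt\lambda$. For each cell $u$ put
\[
p_u(t)=\bra{u,\chi}E_t\ket{u,\chi},\qquad
q_u(t)=\bra{u,00}E_t\ket{u,00}.
\]
Both are probability distributions on every cut. The next lemma says that a perfect protocol keeps the cell within a tile secret. A related link between LOCC discrimination and classical privacy appears in Ref.~\cite{Koashi}.

\begin{lemma}
\label{balance}
In a perfect protocol, $p_u(t)=p_{u'}(t)$ for every tile $\{u,u'\}$ and every node $t$. At a leaf, $p$ is nonzero on at most one tile.
\end{lemma}
{\it Proof.} At a leaf, $E_t$ annihilates $\ket\psi\ket\chi$ for all but at most one state $\psi$ of the set. This gives the second claim, and also $\bra{u+u',\chi}E_t\ket{u-u',\chi}=0$. The real part of this equation is $p_u(t)=p_{u'}(t)$. Summing over leaves extends it to all nodes. $\blacksquare$

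\begin{lemma}
\label{compare}
On any cut, and for any cell $u$,
\begin{equation}
\label{small}
\sum_{t:\,p_u(t)=0}q_u(t)\le1-\lambda .
\end{equation}
If $p_u=p_v$ on the cut, then also
\begin{gather}
\sum_{t:\,p_u(t)>0}\sqrt{q_u(t)q_v(t)}\ge2\lambda-1,\label{overlap}\\
\sum_t\big(\sqrt{q_u(t)}-\sqrt{q_v(t)}\big)^2\le4(1-\lambda).\label{hell}
\end{gather}
\end{lemma}
{\it Proof.} By the Cauchy--Schwarz inequality,
\[
\sum_t\sqrt{p_uq_u}\ge\Big|\sum_t\bra{u,00}E_t\ket{u,\chi}\Big|=\sqrt\lambda .
\]
Restrict all vectors indexed by $t$ to the support of $p_u$. There $\sqrt{p_u}$ is a unit vector. The vector $\sqrt{q_u}$ has norm at most $1$, and its component along $\sqrt{p_u}$ is at least $\sqrt\lambda$. So its squared norm is at least $\lambda$, which is (\ref{small}), and its orthogonal component has squared norm at most $1-\lambda$. If $p_v=p_u$, the same holds for $\sqrt{q_v}$. The inner product of $\sqrt{q_u}$ and $\sqrt{q_v}$ is then at least $\lambda-(1-\lambda)$, which is (\ref{overlap}). Expanding the square gives (\ref{hell}). $\blacksquare$

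\begin{theorem}
\label{conv}
Suppose a pure state shared by two of the parties perfectly distinguishes $\mathcal H_d$. Then

(i) $\lambda\le3/4$, whatever the dimension of the resource;

(ii) $\lambda\le(5+\sqrt5)/10\approx0.724$ if it is a two-qubit state.
\end{theorem}
{\it Proof.} We may assume that Alice and Bob hold the resource. Only the tiles $R_1,S_1,T_1$ will be used.

Call a node \emph{open} if $p_{010}>0$ and $p_{100}>0$. The root is open, and by Lemma~\ref{balance} no leaf is. Let the cut consist of the first node on each path that is not open.

Put $\gamma_z=\bra zE_t^C\ket z$. We claim that $\gamma_0=\gamma_1$ at every node up to and including the cut. This holds at the root, and the moves of Alice and Bob do not change $\gamma$. If Charlie moves from an open node, then at each child $p_{01z}=\kappa\gamma_z$, where $\kappa>0$ is inherited from the parent. Lemma~\ref{balance} for $R_1$ gives $\gamma_0=\gamma_1$, which proves the claim.

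On the cut we may therefore drop the index $z\in\{0,1\}$. Lemma~\ref{balance} for $T_1$ and $S_1$, together with the definition of the cut, gives
\begin{equation}
\label{private}
p_{00}=p_{10}=p_{11}=:w,\qquad w\,p_{01}=0 .
\end{equation}

(i) Each $q_{xy}(t)$ is a function of $x$ times a function of $y$, so $q_{00}q_{11}=q_{01}q_{10}$. This is the cut-and-paste identity of communication complexity \cite{BJKS}. Using (\ref{overlap}), then Cauchy--Schwarz, and then (\ref{small}) for the cell $01$, we obtain
\[
2\lambda-1\le\sum_{w>0}\sqrt{q_{00}q_{11}}
=\sum_{w>0}\sqrt{q_{01}q_{10}}\le\sqrt{1-\lambda}.
\]
For $\lambda>3/4$ the left side exceeds $1/2$ and the right side is below $1/2$. Hence $\lambda\le3/4$.

(ii) In the Schmidt bases put $\rho={\rm diag}(\lambda,1-\lambda)$. For each node of the cut define the positive $2\times2$ matrices
\[
\alpha_x=\gamma_0\sqrt\rho\,\big(\bra xE_t^{Aa}\ket x\big)^{T}\sqrt\rho,\qquad
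\beta_y=\bra yE_t^{Bb}\ket y .
\]
Then $p_{xy}=\Tr\alpha_x\beta_y$, and for all $x,y$
\begin{equation}
\label{complete}
\sum_t\alpha_x\otimes\beta_y=\rho\otimes I .
\end{equation}
Consider $\Delta_t=\alpha_0\beta_0+\alpha_1\beta_1-wI$. If $w=0$ then $\Delta_t=0$, because positive matrices whose product has zero trace have zero product.

Suppose $w>0$. By (\ref{private}), $\alpha_0$ and $\beta_1$ are nonzero and have orthogonal supports. Hence $\alpha_0=\sigma\proj e$ and $\beta_1=\tau\proj f$ for an orthonormal basis $\{e,f\}$ and numbers $\sigma,\tau>0$. In this basis the equations $p_{11}=p_{00}=w$ give
\[
\alpha_1=\begin{pmatrix}s&m\\ \bar m&w/\tau\end{pmatrix},\qquad
\beta_0=\begin{pmatrix}w/\sigma&n\\ \bar n&s'\end{pmatrix}.
\]
Multiplying out, $\Delta_t=(\tau m+\sigma n)\ket e\bra f$. Positivity gives $s\ge\tau|m|^2/w$ and $s'\ge\sigma|n|^2/w$. Therefore
\begin{align*}
w=\Tr\alpha_1\beta_0&\ge\frac\tau\sigma|m|^2+\frac\sigma\tau|n|^2+2\,{\rm Re}(m\bar n)\\
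&=\frac{|\tau m+\sigma n|^2}{\sigma\tau}.
\end{align*}
For every Hermitian $K$ we have $\sigma\tau|\bra fK\ket e|^2=\Tr K\alpha_0K\beta_1$, and so
\begin{equation}
\label{local}
|\Tr K\Delta_t|^2\le w\,\Tr(K\alpha_0K\beta_1).
\end{equation}
This also holds when $w=0$.

Put $\delta=2\lambda-1$ and $K=Z-\delta I$. From (\ref{complete}) and $\sum_tw=1$ we get $\sum_t\Delta_t=2\rho-I=\delta Z$. Hence
\begin{gather*}
\sum_t\Tr K\Delta_t=2\delta,\\
\sum_t\Tr(K\alpha_0K\beta_1)=\Tr\rho K^2=1-\delta^2 .
\end{gather*}
All terms of the last sum are nonnegative. Equation (\ref{local}) and Cauchy--Schwarz now give $4\delta^2\le1-\delta^2$. Thus $\delta\le1/\sqrt5$, as claimed. $\blacksquare$

Theorems~\ref{halder} and \ref{conv}, with (F1), locate the cost of Halder's set in a short interval. They also prove an advantage of tripartite entanglement, which Ref.~\cite{Bhunia2025} suggested from a comparison of particular protocols.

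\begin{corollary}
\label{sep}
For every $d\ge2$,
\[
0.811<h(1/4)\le\mathcal E(\mathcal H_d)\le h(1/3)<0.919 .
\]
If $1/4\le g<(5-\sqrt5)/10$, then $\ket{G_g}$ perfectly distinguishes $\mathcal H_d$, whereas $\ket{\chi_g}$ does not, whichever two parties share it.
\end{corollary}

Note that $\ket{G_g}$ has the same Schmidt coefficients as $\ket{\chi_g}$ across each of its three bipartitions.

We finally show that Theorem~\ref{domino} is optimal for $\mathcal D_d$ up to a constant factor. As in Refs.~\cite{Bennett1999,Childs}, we stop the protocol when it first becomes noticeably informative.

\begin{theorem}
\label{convD}
A pure resource of any dimension that perfectly distinguishes $\mathcal D_d$, or just the $4d-4$ states (\ref{D}), satisfies $1-\lambda\ge1/(128d)$.
\end{theorem}
{\it Proof.} Write $\sqrt{q_{xy}(t)}=m_xn_y$, where $m_x^2=\bra{x,0}E_t^{Aa}\ket{x,0}$ and $n_y^2=\bra{y,0}E_t^{Bb}\ket{y,0}$. Call a node \emph{low} if $m_i<m_0/2$ or $n_i<n_0/2$ for some $i\ge1$. The root is not low. Let the cut consist of the first low node on each path, or of the leaf if the path has no low node.

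Consider a low node of the cut. If Alice made the last move, then $m_i<m_0/2$ for some $i$, while $n_y\ge n_0/2$ still holds for all $y$. For the tile $V_i$ this gives
\[
\big(\sqrt{q_{0i^+}}-\sqrt{q_{ii^+}}\big)^2=n_{i^+}^2(m_0-m_i)^2\ge\frac{q_{00}}{16}.
\]
If Bob made the last move, the same estimate holds for some $H_i$. By Lemma~\ref{balance}, inequality (\ref{hell}) applies to each of the $2k$ two-cell tiles. Summing over these tiles,
\[
\sum_{t\ \rm low}q_{00}(t)\le16\cdot2k\cdot4(1-\lambda).
\]

Every other node of the cut is a leaf at which $q_{10}\ge q_{00}/4$ and $q_{20}\ge q_{00}/4$. The cells $(1,0)$ and $(2,0)$ lie in different tiles, so $p_{10}=0$ or $p_{20}=0$ there. By (\ref{small}), these leaves contribute at most $8(1-\lambda)$ to $\sum_tq_{00}$. That sum equals $1$, so
\[
1\le(128k+8)(1-\lambda)\le128d\,(1-\lambda).\qquad\blacksquare
\]

\begin{corollary}
\label{theta}
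For $d\ge3$,
\[
h\Big(\frac1{128d}\Big)\le\mathcal E(\mathcal D_d)\le h\Big(\frac1{2(d-1)}\Big),
\]
so $\mathcal E(\mathcal D_d)=\Theta(\log d/d)$. Every entangled bipartite pure state perfectly distinguishes the locally indistinguishable basis $\mathcal D_d$ for all sufficiently large $d$.
\end{corollary}
{\it Proof.} The bounds follow from Theorems~\ref{domino} and \ref{convD} and (F1). Theorem~\ref{convD} excludes $\lambda=1$, so $\mathcal D_d$ is locally indistinguishable. Any $\lambda<1$ satisfies the hypothesis of Theorem~\ref{domino} once $d$ is large. $\blacksquare$

\section{Discussion}
\label{disc}

Perfect discrimination of nonlocal product states does not require maximal entanglement, even when the resource consists of only two qubits. Tiles, the domino basis and Halder's sets all cost strictly less than one ebit. There is also no positive amount of entanglement that every nonlocal product basis requires, since the cost of $\mathcal D_d$ tends to zero at the rate found above. This contrasts with two-qubit bases that contain an entangled state, for which a two-qubit resource must be maximally entangled \cite{Som2026}.

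We have not determined the exact thresholds. For $\mathcal H_d$ the largest admissible $\lambda$ lies between $2/3$ and $3/4$, and between $2/3$ and $(5+\sqrt5)/10$ for two qubits. For $\mathcal D_d$ the order of the cost is settled but its constant is not, and we do not claim that $0.811$ ebit is optimal for Tiles. It also remains open which three-qubit states suffice for $\mathcal H_d$, and whether the W state suffices in a bounded number of rounds.

\end{document}
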